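\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Rational cycle integrals via the residue theorem]{Rational cycle integrals of meromorphic modular forms via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"obrich and Schwagenscheidt found an explicit rational formula for certain linear combinations of cycle integrals of the meromorphic modular forms attached to positive definite binary quadratic forms. We give a short proof of their theorem, in all even weights and all levels, which uses neither locally harmonic Maass forms nor theta lifts. It also shows that the denominators are at most $3$.
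\end{abstract}

\maketitle

\section{Introduction}

Periods and cycle integrals equip spaces of cusp forms with rational structures different from the one given by Fourier coefficients. The basic examples, studied by Kohnen and Zagier \cite{KZ} and by Katok \cite{Katok}, are the cusp forms of weight $2k$ obtained by summing $Q(z,1)^{-k}$ over indefinite binary quadratic forms $Q$. Summing over positive definite forms instead produces modular forms with poles at CM points, which were investigated by Bengoechea \cite{Ben}. Alfes-Neumann, Bringmann, and Schwagenscheidt \cite{ABS} discovered that certain linear combinations of the traces of their cycle integrals are rational. Such traces have since been treated by theta lifts in \cite{ABMS}; see also \cite[Section~6]{AFHI}. L\"obrich and Schwagenscheidt \cite{LS} extended the rationality result to individual classes, to all levels, and to weight $2$, and gave an explicit formula.

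The proof in \cite{LS} is the only proof of the full statement that we know. It identifies the cycle integral of a two-variable Poincar\'e series with a locally harmonic Maass form by comparing singularities. It then applies the theorem of Bringmann, Kane, and Kohnen \cite{BKK} that splits this Maass form into a local polynomial and two Eichler integrals, and computes the action of $k-1$ raising operators. The rationality and the bound on the denominators come from a reduction of partial zeta functions to level one, their functional equation, and a formula from \cite{KZ} for their values at negative integers.

The aim of this note is to prove the theorem without any of these ingredients. For $k\geq 2$ we unfold the cycle integral and move the path of integration to the real line, where the hypothesis of the theorem says that a certain periodic function is constant. For $k=1$ the hypothesis says that a certain cycle is a boundary, and we apply the residue theorem on the modular curve.

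\section{Statement of results}\label{sec results}

Fix integers $N,k\geq 1$ and put $\Gamma=\Gamma_0(N)$ and $\overline{\Gamma}=\Gamma/\{\pm1\}$. Let $\mathcal{Q}_D$ be the set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $D$ with $N\mid a$. We abbreviate $Q(z)=Q(z,1)$, and we write $[Q]$ for the $\Gamma$-class of $Q$ and $\Gamma_Q$, $\overline{\Gamma}_Q$ for its stabilizers. The letter $A$ always denotes a form in $\mathcal{Q}_D$ with $D>0$ not a square. The letter $P=[a_0,b_0,c_0]$ denotes a positive definite form in $\mathcal{Q}_d$, with root $\tau_P\in\H$. For $k\geq2$ set
\[
f_{k,A}(z):=\frac{D^{k-\frac12}}{\pi}\sum_{Q\in[A]}Q(z)^{-k},\qquad
f_{k,P}(z):=\frac{|d|^{k-\frac12}}{\pi}\sum_{Q\in[P]}Q(z)^{-k}.
\]
The definitions for $k=1$ are recalled in Section~\ref{sec hecke trick}. Both functions have weight $2k$ for $\Gamma$. The first is a cusp form, and the second is meromorphic with poles on $\Gamma\tau_P$. The cycle integral of a form $f$ of weight $2k$ is
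\[
\mathcal{C}(f,A):=\int_{c_A}f(z)A(z)^{k-1}dz,\qquad c_A:=\Gamma_A\backslash S_A,
\]
where $S_{[a,b,c]}$ is the semi-circle $a|z|^2+b\Re(z)+c=0$ in $\H$. We take the principal value if there are poles on the cycle, see Section~\ref{sec cycle}.

For $Q=[a,b,c]$ of positive non-square discriminant and $z\in\H\cup\R$ we put
\[
\chi_Q(z):=\tfrac12\left(\sgn(a)-\sgn\left(a|z|^2+b\Re(z)+c\right)\right).
\]
This equals $\sgn(a)$ inside $S_Q$, zero outside, and $\frac12\sgn(a)$ on $S_Q$. If $z\in\H$ or $z=0$, it vanishes for all but finitely many $Q\in[A]$. Let $[A]/\Z$ be the set of orbits of $[A]$ under integer translations of $z$, and let
\[
\zeta_{\Gamma,A}(s):=\sum_{\substack{[a,b,c]\in[A]/\Z\\ a>0}}a^{-s}\qquad(\Re(s)>1).
\]
With $Q_\tau:=(a|\tau|^2+b\Re(\tau)+c)/\Im(\tau)$ and the Legendre polynomial $P_{k-1}$, define for $\tau\in\H$
\begin{equation}\label{eq def P}
\begin{split}
\mathcal{P}_{k,A}(\tau)&:=D^{k-\frac12}\frac{(-1)^k\zeta_{\Gamma,A}(k)+\zeta_{\Gamma,-A}(k)}{2^{k-2}(2k-1)\Im(\tau)^{k-1}}\\
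&\qquad+2\left(-i\sqrt D\right)^{k-1}\sum_{Q\in[A]}\chi_Q(\tau)P_{k-1}\left(\frac{iQ_\tau}{\sqrt D}\right),
\end{split}
\end{equation}
where the first term is omitted if $k=1$. This is the function $\mathcal{P}_{k,A}$ of \cite{LS}. On the semi-circles it is defined there as the mean of the limits from above and below, which corresponds to the value $\frac12\sgn(a)$ of $\chi_Q$.

The following is the main theorem of L\"obrich and Schwagenscheidt \cite[Theorem~2.1]{LS}, except that their bound for the denominator depends on $k$ and $N$.

\begin{theorem}\label{thm main}
Let $A$ run through a finite family of indefinite forms of non-square discriminants, not necessarily equal, and let $n_A$ be integers with $\sum_An_Af_{k,A}=0$. Then every positive definite $P\in\mathcal{Q}_d$ satisfies
\begin{equation}\label{eq main}
\sum_An_A\,\mathcal{C}(f_{k,P},A)=\frac{|d|^{\frac{k-1}{2}}}{|\overline{\Gamma}_P|}\sum_An_A\,\mathcal{P}_{k,A}(\tau_P).
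\end{equation}
This number lies in $|\overline{\Gamma}_P|^{-1}\Z$, so it is rational with denominator at most $3$.
\end{theorem}

For $k\geq2$ the proof is built on the function
\begin{equation}\label{eq def Phi}
\Phi_{A}(x):=\sum_{Q\in[A]}\chi_Q(x)Q(x)^{k-1}\qquad(x\in\R).
\end{equation}
Sums of this kind are due to Zagier \cite{Zag}; see also \cite{Ben2}. In level one he found their mean values, their behaviour under inversion of $x$, and their relation to Eichler integrals of cusp forms. In Section~\ref{sec Phi} we prove directly the versions of these facts that we need. Our main observation is that $\mathcal{C}(f_{k,P},A)$ is a finite sum of residues plus a multiple of $\int_\R\Phi_A(x)P(x)^{-k}dx$. The unfolding behind this is standard, compare \cite{Katok}. The idea of closing $S_Q$ by its diameter occurs in the proof of \cite[Lemma~4.4]{LS}, where it serves to locate singularities and the integrals over the diameters are discarded. Here we keep them and add them up. For $k=1$ we use the duality argument of Kudla and Millson \cite{KM}.

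The proof also removes the zeta values from \eqref{eq main}. For an integral form $Q=[a,b,c]$ of discriminant $D$ put $B:=2ac_0-bb_0+2ca_0$ and
\[
r_k(P,Q):=\sum_{0\leq 2j\leq k-1}\binom{k-1}{2j}\binom{2j}{j}B^{k-1-2j}\left(\frac{B^2-dD}{4}\right)^j.
\]
This is an integer, since $B^2\equiv b^2b_0^2\equiv dD\pmod 4$.

\begin{corollary}\label{cor finite}
For $k\geq2$, both sides of \eqref{eq main} are equal to the finite sum
\[
\frac{2}{|\overline{\Gamma}_P|}\sum_An_A\sum_{Q=[a,b,c]\in[A]}\left(\chi_Q(\tau_P)\,r_k(P,Q)-\chi_Q(0)\binom{2k-2}{k-1}(a_0c)^{k-1}\right).
\]
\end{corollary}

\begin{example}
Take $N=1$, $P=[1,1,1]$, $A=[1,1,-1]$, and $k\in\{2,4\}$, so that $f_{k,A}=0$. The forms with $\chi_Q(\tau_P)\neq0$ are $\pm A$, and those with $\chi_Q(0)\neq0$ are $\pm A$ and $\pm[1,-1,-1]$. Since $r_2(P,A)=-1$ and $r_4(P,A)=-25$, we get
\[
\mathcal{C}(f_{2,P},A)=\tfrac23(-2+4\cdot2)=4,\qquad \mathcal{C}(f_{4,P},A)=\tfrac23(-50+4\cdot20)=20,
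\]
in agreement with the numerical values in \cite{LS}.
\end{example}

The second rationality result of L\"obrich and Schwagenscheidt \cite[Theorem~2.3]{LS} is a formal consequence of the first, and so it inherits the bound on the denominator. Let $\mathcal{R}_m$ be the set of integral matrices $\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)$ with $\alpha\delta=m$ and $0\leq\beta<\delta$, and let $T_m$ be the $m$-th Hecke operator.

\begin{theorem}\label{thm hecke}
Let $m$ run through finitely many positive integers prime to $N$, and let $\lambda_m$ be integers with $\sum_m\lambda_mc_g(m)=0$ for all $g=\sum_n c_g(n)e^{2\pi inz}\in S_{2k}(\Gamma)$. Then for all $A$ and $P$ we have
\[
\sum_m\lambda_m\,\mathcal{C}(f_{k,P}|T_m,A)=\frac{|d|^{\frac{k-1}{2}}}{|\overline{\Gamma}_P|}\sum_m\lambda_mm^{k-1}\sum_{M\in\mathcal{R}_m}\mathcal{P}_{k,A}(M\tau_P)\in|\overline{\Gamma}_P|^{-1}\Z.
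\]
\end{theorem}

We do not consider the twisted sums of \cite[Conjecture~2.5 and Theorem~2.6]{LS}, which are a separate question; see \cite{Sch}.

Section~\ref{sec prelim} fixes conventions and evaluates two integrals, and Section~\ref{sec Phi} deals with $\Phi_A$. Theorem~\ref{thm main} and Corollary~\ref{cor finite} are proved in Section~\ref{sec proof}, and Theorem~\ref{thm hecke} in Section~\ref{sec proof hecke}.

\section{Preliminaries}\label{sec prelim}

\subsection{Orientations and principal values}\label{sec cycle}

As in \cite{LS}, the semi-circle $S_Q$ runs counterclockwise if $a>0$ and clockwise if $a<0$. Equivalently, $dz/Q(z)$ is positive along $S_Q$. Hence $MS_{Q\circ M}=S_Q$ as oriented curves for every real matrix $M$ of positive determinant.

Given a meromorphic modular form, draw disjoint hyperbolic discs of the same small radius around its poles. Let $S_Q^{+}$ and $S_Q^-$ be the paths which follow $S_Q$ but go around each pole on $S_Q$ along the boundary of its disc, on the left and on the right, respectively. An integral over $S_Q$ or $c_A$ means the average of the integrals over $S_Q^\pm$ or $c_A^\pm:=\Gamma_A\backslash S_A^\pm$. We apply this to $f_{k,P}$. If we close $S_Q^\pm$ by the real segment between the endpoints, then \emph{the average of the two winding numbers around $\tau_P$ is $\chi_Q(\tau_P)$}. Indeed, if $\tau_P\notin S_Q$ both are $\chi_Q(\tau_P)$, and otherwise they are $0$ and $\sgn(a)$.

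\subsection{The forms of weight $2$}\label{sec hecke trick}

For $Q_0$ equal to $A$ or $P$, of discriminant $\Delta$, and for $z=x+iy$ and $s>0$, consider the absolutely convergent series
\[
f_{1,Q_0,s}(z):=\frac1\pi\sum_{Q\in[Q_0]}\frac{\sqrt{|\Delta|}}{Q(z)}\left(\frac{\sqrt{|\Delta|}\,y}{2|Q(z)|}\right)^s.
\]
By Hecke's trick it has a limit $f_{1,Q_0,0}$ as $s\to0$, locally uniformly in $z$ (outside $\Gamma\tau_P$ if $Q_0=P$). One sets
\[
f_{1,A}:=f_{1,A,0},\qquad f_{1,P}:=f_{1,P,0}-\frac{2}{|\overline{\Gamma}_P|}E^*_{2,\Gamma},
\]
where $E_{2,\Gamma}^*$ is the non-holomorphic Eisenstein series of weight $2$ that tends to $1$ at $i\infty$ and to $0$ at the other cusps. Then $f_{1,A}$ is a cusp form and $f_{1,P}$ is meromorphic, with no poles in $\H\setminus\Gamma\tau_P$; see \cite[p.~517]{GKZ} and \cite{BK}. These facts are needed to state Theorem~\ref{thm main} for $k=1$, and we assume nothing else about these functions.

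\subsection{Two integrals}

Put $\beta_k:=(-1)^{k-1}(k-1)!^2/(2k-1)!$.

\begin{lemma}\label{lem beta}
For $Q=[a,b,c]\in[A]$ and $z\in\H$ we have
\[
\int_\R\chi_Q(x)Q(x)^{k-1}dx=\frac{\beta_kD^{k-\frac12}}{a^{k}},\qquad
\int_\R\frac{\chi_Q(x)Q(x)^{k-1}}{(x-z)^{2k}}dx=\frac{\beta_kD^{k-\frac12}}{Q(z)^{k}}.
\]
\end{lemma}

\begin{proof}
Let $w<w'$ be the roots of $Q$. Then $Q(x)=-a(x-w)(w'-x)$ and $w'-w=\sqrt D/|a|$, and $\chi_Q(x)$ is $\sgn(a)$ on $(w,w')$ and zero outside $[w,w']$. Both integrals reduce to $\int_0^1t^{k-1}(1-t)^{k-1}dt=|\beta_k|$. In the first, substitute $t=(x-w)/(w'-w)$. In the second we may take $z<w$ real, by analytic continuation, and substitute
\[
t=\frac{(x-w)(w'-z)}{(w'-w)(x-z)},\qquad 1-t=\frac{(w'-x)(w-z)}{(w'-w)(x-z)},\qquad dt=\frac{(w-z)(w'-z)}{(w'-w)(x-z)^2}dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem residue}
For $Q\in[A]$ we have
\begin{equation}\label{eq residue}
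i|d|^{k-\frac12}\Res_{z=\tau_P}\frac{Q(z)^{k-1}}{P(z)^k}=r_k(P,Q)=\left(-i\sqrt{|d|D}\right)^{k-1}P_{k-1}\left(\frac{iQ_{\tau_P}}{\sqrt D}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq int P}
\frac{|d|^{k-\frac12}}{\pi}\int_\R\frac{dx}{P(x)^k}=2\binom{2k-2}{k-1}a_0^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_P=(-b_0+i\sqrt{|d|})/(2a_0)$, so that $B=\sqrt{|d|}\,Q_\tau$. In the coordinate $u=(z-\tau)/(z-\overline\tau)$ we have $du/u=i\sqrt{|d|}\,dz/P(z)$ and
\[
a_0(1-u)^2P(z)=-|d|u,\qquad a_0(1-u)^2Q(z)=a_0Q(\tau)-Bu+a_0Q(\overline\tau)u^2.
\]
Taking discriminants in the last identity gives $dD=B^2-4a_0^2|Q(\tau)|^2$. The left-hand side of \eqref{eq residue} is the constant term of
\[
\left(|d|Q(z)/P(z)\right)^{k-1}=\left(B-a_0Q(\tau)u^{-1}-a_0Q(\overline\tau)u\right)^{k-1},
\]
which is $r_k(P,Q)$ by the multinomial theorem. The second equality in \eqref{eq residue} is the classical expansion $P_n(t)=\sum_j\binom{n}{2j}\binom{2j}{j}t^{n-2j}\big(\frac{t^2-1}{4}\big)^j$.

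If we replace $Q(z)$ by $1$, the constant term becomes that of $(-a_0(1-u)^2/u)^{k-1}$, namely $\binom{2k-2}{k-1}a_0^{k-1}$. Closing the real line in $\H$ gives \eqref{eq int P}.
\end{proof}

\section{Sums of powers of quadratic polynomials}\label{sec Phi}

In this section $k\geq2$. Each term of \eqref{eq def Phi} has constant sign, so Lemma~\ref{lem beta} gives
\[
\int_0^1\sum_{Q\in[A]}\left|\chi_Q(x)Q(x)^{k-1}\right|dx=|\beta_k|D^{k-\frac12}\sum_{[a,b,c]\in[A]/\Z}|a|^{-k}<\infty.
\]
Thus $\Phi_A$ converges absolutely almost everywhere to a real-valued function in $L^1(\R/\Z)$, and it may be integrated termwise over $\R$ against any continuous function that is $O(x^{-2})$ at infinity. By the same computation without absolute values, its mean is
\begin{equation}\label{eq mean}
\mu_A:=\int_0^1\Phi_A(x)dx=\beta_kD^{k-\frac12}\left(\zeta_{\Gamma,A}(k)+(-1)^k\zeta_{\Gamma,-A}(k)\right).
\end{equation}
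The key identity is the following.

\begin{proposition}\label{prop unfold}
For all $A$ and $P$ we have
\[
|\overline{\Gamma}_P|\,\mathcal{C}(f_{k,P},A)=2\sum_{Q\in[A]}\chi_Q(\tau_P)\,r_k(P,Q)-\frac{|d|^{k-\frac12}}{\pi}\int_\R\frac{\Phi_A(x)}{P(x)^k}dx.
\]
\end{proposition}

\begin{proof}
Let $I$ be a fundamental arc for $\Gamma_A$ on $S_A^{\pm}$. The series
\[
|\overline{\Gamma}_P|f_{k,P}(z)=\frac{|d|^{k-\frac12}}{\pi}\sum_{M\in\overline\Gamma}(P\circ M)(z)^{-k}
\]
converges absolutely and uniformly on $I$. The integral of $(P\circ M)^{-k}A^{k-1}dz$ over $I$ equals the integral of $P^{-k}Q^{k-1}dz$ over $MI$, where $Q=A\circ M^{-1}$. For fixed $Q$ the arcs $MI$ tile $S_Q^\pm$. Hence
\[
|\overline{\Gamma}_P|\,\mathcal{C}(f_{k,P},A)=\frac{|d|^{k-\frac12}}{\pi}\sum_{Q\in[A]}\int_{S_Q}\frac{Q(z)^{k-1}}{P(z)^k}dz.
\]
The only pole of the integrand in $\H\cup\R$ is $\tau_P$. Closing the path along the real line as in Section~\ref{sec cycle}, we get
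\[
\int_{S_Q}\frac{Q(z)^{k-1}}{P(z)^k}dz=2\pi i\,\chi_Q(\tau_P)\Res_{z=\tau_P}\frac{Q(z)^{k-1}}{P(z)^k}-\int_\R\frac{\chi_Q(x)Q(x)^{k-1}}{P(x)^k}dx.
\]
Now insert \eqref{eq residue} and sum over $Q$.
\end{proof}

\begin{proposition}\label{prop constant}
If $\sum_An_Af_{k,A}=0$ with $n_A\in\Z$, then $\Phi:=\sum_An_A\Phi_A$ is almost everywhere equal to the constant $\mu:=\sum_An_A\mu_A$, and
\begin{equation}\label{eq mu}
\mu=\sum_An_A\sum_{Q=[a,b,c]\in[A]}\chi_Q(0)\,c^{k-1}\in\Z.
\end{equation}
\end{proposition}

\begin{proof}
Let $\widehat\Phi(n)$ be the Fourier coefficients of $\Phi$. By Lemma~\ref{lem beta} and the Lipschitz summation formula, we have for $z\in\H$
\[
0=\pi\beta_k\sum_An_Af_{k,A}(z)=\int_\R\frac{\Phi(x)}{(x-z)^{2k}}dx=\frac{(2\pi i)^{2k}}{(2k-1)!}\sum_{n\geq1}n^{2k-1}\widehat\Phi(n)e^{2\pi inz}.
\]
So $\widehat\Phi(n)=0$ for $n>0$, and also for $n<0$ because $\Phi$ is real. Hence $\Phi=\mu$ almost everywhere.

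For $Q=[a,b,c]$ put $Q^*=[c,-b,a]$. Then $x^2Q(-1/x)=Q^*(x)$, and the definition of $\chi_Q$ gives $\chi_Q(-1/x)=\chi_{Q^*}(x)+\chi_Q(0)$. The equation $\mu=\Phi(-1/x)$ therefore reads
\[
\mu x^{2k-2}-\sum_An_A\sum_{Q\in[A]}\chi_Q(0)Q^*(x)^{k-1}=\sum_An_A\sum_{Q\in[A]}\chi_{Q^*}(x)Q^*(x)^{k-1}
\]
for almost all $x$. Since $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)\in\Gamma$, the translation $x\mapsto x+N$ permutes the forms $Q^*$ with $Q\in[A]$, so the right-hand side has period $N$. The left-hand side is a polynomial, and so it must be constant. The vanishing of its coefficient of $x^{2k-2}$ is the equality in \eqref{eq mu}. Finally, $\chi_Q(0)\in\{0,\pm1\}$ because $c\neq0$.
\end{proof}

\section{The Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{The case $k\geq2$}

Propositions~\ref{prop unfold} and~\ref{prop constant}, together with \eqref{eq int P}, give
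\begin{equation}\label{eq final}
|\overline{\Gamma}_P|\sum_An_A\,\mathcal{C}(f_{k,P},A)=\sum_An_A\Bigg(2\sum_{Q\in[A]}\chi_Q(\tau_P)\,r_k(P,Q)-2\binom{2k-2}{k-1}a_0^{k-1}\mu_A\Bigg).
\end{equation}
We have $a_0=\sqrt{|d|}/(2\Im(\tau_P))$ and $\binom{2k-2}{k-1}\beta_k=(-1)^{k-1}/(2k-1)$. So by \eqref{eq residue} and \eqref{eq mean} the expression in parentheses is $|d|^{\frac{k-1}{2}}\mathcal{P}_{k,A}(\tau_P)$, which proves \eqref{eq main}. The right-hand side of \eqref{eq final} is an integer because $2\chi_Q(\tau_P)$, $r_k(P,Q)$, and $\sum_An_A\mu_A$ are integers. Inserting \eqref{eq mu} gives Corollary~\ref{cor finite}. \qed

\subsection{The case $k=1$}

We work on the compact Riemann surface $X=X_0(N)$, with the cycle $Z:=\sum_An_Ac_A$ and the differential $\eta:=f_{1,P}(z)dz$.

\begin{lemma}\label{lem boundary}
If $\sum_An_Af_{1,A}=0$, then $Z$ is a boundary in $X$.
\end{lemma}

\begin{proof}
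It suffices to show that $\int_Z\omega=0$ for every smooth closed real $1$-form $\omega$ on $X$. After subtracting an exact form we may assume that $\omega$ vanishes near the cusps. Choose $\sigma\in\SL_2(\R)$ with $A\circ\sigma=[0,\sqrt D,0]$ and write $z=\sigma(e^{t+i\theta})$ with $0<\theta<\pi$. Then $\sqrt D\,dz/A(z)=dt+i\,d\theta$ and $\sqrt D\,y/|A(z)|=\sin\theta$, and the level curves of $\theta$ in $\Gamma_A\backslash\H$ are loops homotopic to $c_A$. For $s>0$, unfolding gives
\[
\int_X\omega\wedge\Im(f_{1,A,s}\,dz)=\frac1\pi\int_{\Gamma_A\backslash\H}\left(\frac{\sin\theta}{2}\right)^s\omega\wedge d\theta=\frac1\pi\int_0^\pi\left(\frac{\sin\theta}{2}\right)^sd\theta\cdot\int_{c_A}\omega.
\]
Letting $s\to0$ we obtain $\int_{c_A}\omega=\int_X\omega\wedge\Im(f_{1,A}\,dz)$, and hence $\int_Z\omega=0$.
\end{proof}

\begin{lemma}\label{lem eta}
The residue of $\eta$ is $1/(\pi i|\overline{\Gamma}_P|)$ at the image of $\tau_P$ in $X$, and it is zero at all other points except $i\infty$.
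\end{lemma}

\begin{proof}
Let $\sigma\in\SL_2(\Z)$, $y\geq\sqrt{|d|}$, and $0<s\leq1$. The set $[P]\circ\sigma$ is invariant under translation by $N$. Unfolding and completing the square, we find
\[
\int_{iy}^{iy+N}(f_{1,P,s}|_2\sigma)(z)dz=\frac{|d|^{\frac{1+s}{2}}}{2^s\pi}\sum_{[a,b,c]\in([P]\circ\sigma)/N\Z}(ay)^{-1-s}J_s\left(\frac{\sqrt{|d|}}{2ay}\right),
\]
where $J_s(t):=\int_{\R+i}(z^2+t^2)^{-1}|z^2+t^2|^{-s}dz$. For $0\leq t\leq\frac12$ we have $J_0(t)=0$ by Cauchy's theorem, and $\partial_sJ_s(t)$ is uniformly bounded, so $J_s(t)=O(s)$. Also $\sum a^{-1-s}\leq N\sum_{(m,n)\neq(0,0)}P(m,n)^{-1-s}=O(1/s)$. The integral is therefore $O(1/y)$ uniformly in $s$, and the same bound holds for $s=0$.

Letting $y\to\infty$, we see that only $E^*_{2,\Gamma}$ contributes to the residues of $\eta$ at the cusps. They are $-1/(\pi i|\overline{\Gamma}_P|)$ at $i\infty$ and zero at the other cusps. The only remaining singularity is the image of $\tau_P$, and the residues add up to zero.
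\end{proof}

The cycles $Z^\pm:=\sum_An_Ac_A^\pm$ avoid the singularities of $\eta$. By Lemma~\ref{lem boundary}, each of them bounds a $2$-chain. Subtracting a multiple of $X$, we arrange that this chain has multiplicity $0$ at $i\infty$. If $w^\pm$ is its multiplicity at the image of $\tau_P$, then the residue theorem and Lemma~\ref{lem eta} give $\int_{Z^\pm}\eta=2w^\pm/|\overline{\Gamma}_P|$.

The number $w^\pm$ counts, with signs, how often a path from $i\infty$ to $\tau_P$ crosses $Z^\pm$ from right to left. We count in $\H$, where $Z^\pm$ pulls back to $\sum_An_A\sum_{Q\in[A]}S_Q^\pm$. The contribution of $S_Q^\pm$ is the winding number considered in Section~\ref{sec cycle}. Averaging over the two signs yields
\[
|\overline{\Gamma}_P|\sum_An_A\,\mathcal{C}(f_{1,P},A)=w^++w^-=2\sum_An_A\sum_{Q\in[A]}\chi_Q(\tau_P)=\sum_An_A\,\mathcal{P}_{1,A}(\tau_P).
\]
This is an integer, and the proof of Theorem~\ref{thm main} is complete. \qed

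\section{The Proof of Theorem \ref{thm hecke}}\label{sec proof hecke}

We move the Hecke operators from the form to the cycle. For $(m,N)=1$ let $\mathcal{M}$ be the set of integral matrices of determinant $m$ with lower left entry divisible by $N$. Then $\mathcal{R}_m$ represents $\Gamma\backslash\mathcal{M}$, and with the usual automorphy factor $j(M,z)$ we have
\[
(f|T_m)(z)=m^{2k-1}\sum_{M\in\Gamma\backslash\mathcal{M}}j(M,z)^{-2k}f(Mz).
\]
Choose representatives $M_1,\dots,M_h$ for $\Gamma_A\backslash\mathcal{M}/\Gamma$ and put
\[
A_\nu:=A\circ M_\nu\in\mathcal{Q}_{m^2D},\qquad G_\nu:=\Gamma\cap M_\nu^{-1}\Gamma_AM_\nu,\qquad e_\nu:=[\Gamma_{A_\nu}:G_\nu].
\]

\begin{lemma}\label{lem hecke}
For $\tau\in\H$ and every meromorphic modular form $f$ of weight $2k$ for $\Gamma$ we have
\begin{gather*}
\sum_\nu e_\nu f_{k,A_\nu}=f_{k,A}|T_m,\qquad\sum_\nu e_\nu\mathcal{P}_{k,A_\nu}(\tau)=m^{k-1}\sum_{M\in\mathcal{R}_m}\mathcal{P}_{k,A}(M\tau),\\
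\sum_\nu e_\nu\,\mathcal{C}(f,A_\nu)=\mathcal{C}(f|T_m,A).
\end{gather*}
\end{lemma}

\begin{proof}
Listing $\Gamma_A\backslash\mathcal{M}$ in two ways shows that the family $(Q\circ M)_{Q\in[A],\,M\in\mathcal{R}_m}$ consists of the classes $[A_\nu]$, each taken $e_\nu$ times. This gives the first identity; for $k=1$ apply it to $f_{1,A,s}$ and let $s\to0$.

For $M=\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)\in\mathcal{R}_m$ we have $\chi_{Q\circ M}(z)=\chi_Q(Mz)$ and $(Q\circ M)_\tau=mQ_{M\tau}$. This proves the second identity for the second term of \eqref{eq def P}. For $k\geq2$ it also gives $\sum_\nu e_\nu\Phi_{A_\nu}(x)=\sum_M\delta^{2k-2}\Phi_A(Mx)$, and averaging over $[0,m]$ yields $\sum_\nu e_\nu\mu_{A_\nu}=\mu_A\sum_M\delta^{2k-2}$. This settles the first term of \eqref{eq def P}, because that term is $\mu_A\Im(\tau)^{1-k}$ times a constant depending only on $k$, and $\delta^2/\Im(\tau)=m/\Im(M\tau)$.

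For the third identity, represent $\Gamma\backslash\mathcal{M}$ by the matrices $mM^{-1}$ with $M\in\mathcal{M}/\Gamma$. The corresponding term of $(f|T_m)(z)A(z)^{k-1}dz$ is the pullback of $f(z)(A\circ M)(z)^{k-1}dz$ under $M^{-1}$. The cosets in $\Gamma_AM_\nu\Gamma$ are indexed by $\Gamma_A/M_\nu G_\nu M_\nu^{-1}$, so their integrals over $c_A$ unfold to the integral of $f(z)A_\nu(z)^{k-1}dz$ over $G_\nu\backslash S_{A_\nu}$. This curve covers $c_{A_\nu}$ exactly $e_\nu$ times. The argument applies equally to the indented paths, and hence to principal values.
\end{proof}

For $g\in S_{2k}(\Gamma)$, the $n$-th coefficient of $g|T_m$ equals the $m$-th coefficient of $g|T_n$. The assumption on the $\lambda_m$ thus implies $\sum_m\lambda_mf_{k,A}|T_m=0$. By the first identity of Lemma~\ref{lem hecke}, Theorem~\ref{thm main} applies to the family of all $A_\nu$, for all $m$, with coefficients $\lambda_me_\nu$. The other two identities turn its conclusion into Theorem~\ref{thm hecke}. \qed

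\end{document}
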